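# On the Chiral Hubbard Model and the Chiral Kondo Lattice Model with Arbitrary Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $SU(N)$ chiral Hubbard model at $U=\infty$ is solved for arbitrary site positions and arbitrary on-site potentials. We construct a complete set of commuting constants of motion and give all their eigenvalues. The energy levels are those of spinless fermions, with full spin degeneracy. Conversely, among all connected lattices, only the open chain and the chiral models have this degeneracy in every potential. The chiral Kondo lattice at $J=+\infty$ is solved in the same generality.

---

The Hubbard model at infinite repulsion is one of the simplest models of strongly correlated electrons. On an open chain with nearest neighbor hopping, the electrons cannot pass one another. In any potential, the levels are then those of spinless fermions and do not depend on the spins [1]. On other lattices the hopping permutes the spins and normally lifts this degeneracy, as in Nagaoka's ferromagnet [2]. Gebhard and Ruckenstein introduced a ring with $1/r$ hopping, whose band contains only right movers, and conjectured its spectrum for all $U$ [3]. This chiral model was later extended to $1/\sinh$ hopping [4], and both versions have Yangian symmetries [5].

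At $U=\infty$, Jastrow eigenstates of the chiral model and their energies were found in Ref. [6], where completeness of the spectrum was checked numerically on small rings. Wang and Gruber [7] then constructed commuting constants of motion $A_n$ for the $SU(N)$ model and related it to a chiral Kondo lattice. They asked for a larger commuting family, and raised the question of when such a family is exhaustive. The results of Refs. [3–7] concern a regular lattice with no potential.

In this work we give an exhaustive family and diagonalize it. The solution holds for any positions of the sites and any on-site potential, even though the hopping permutes the spins. We then determine all hopping matrices, on any connected graph, for which the spins decouple from the energy in this way. Finally, we apply the results to the Kondo lattice.

Our tools are the exchange operators of Refs. [8], used in Ref. [7], and the Hecke relations of Refs. [9]. The link between classical Dunkl operators and the Calogero–Moser Lax matrix [10] is known in representation theory [11]. Our charges follow the Gelfand–Zetlin construction that Takemura and Uglov used for the spin Calogero–Sutherland model [12]. Cherednik operators have also recently given a fermionic description of chiral bosons in the continuum [13]. The algebraic facts we need are proved below. To our knowledge, the solution of the disordered Hubbard model and the converse are new.

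We consider $L\ge2$ sites and the Hamiltonian

$$H=P_G\sum_{x,y=1}^L\sum_{\sigma=1}^N h_{xy}\,c^\dagger_{x\sigma}c_{y\sigma}\,P_G,\qquad h_{xy}=p_x\delta_{xy}+t_{xy}.\tag{1}$$

Here $P_G$ forbids multiple occupancy, the $p_x$ are real, and $t$ is Hermitian with zero diagonal. We call $t$ *chiral* if, up to a gauge transformation $t_{xy}\to e^{i\alpha_x}t_{xy}e^{-i\alpha_y}$,

$$t_{xy}=\frac{-ig}{f(q_x-q_y)},\qquad f(q)=\sin q,\quad q,\quad\text{or}\quad\sinh q.\tag{2}$$

Here $g>0$, and the $q_x$ are any real numbers for which the denominators do not vanish. Then $h$ is a Calogero–Moser Lax matrix, with the potentials as momenta. The model of Ref. [7] is the special case $f=\sin$, $q_x=\pi x/L$, $p=0$.

Let $\lambda_1\le\dots\le\lambda_L$ be the eigenvalues of $h$. We call $H$ *spin degenerate* if, for every $m$, its $m$-electron levels are $E_S=\sum_{j\in S}\lambda_j$ with $|S|=m$, each set $S$ contributing one copy of the $U(N)$ representation $(\mathbb C^N)^{\otimes m}$. We shall prove three statements.

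**(A)** *Let $t$ be chiral and $p$ arbitrary. The $\lambda_j$ are distinct. There are commuting operators $I_{\sigma,n}$, $n\ge0$, each a sum of terms acting on at most $n+1$ sites, with $H=\sum_\sigma I_{\sigma,1}$. The Hilbert space has a basis labelled by the $N$-tuples of disjoint subsets of $\{1,\dots,L\}$, in which*

$$I_{\sigma,n}|S_1,\dots,S_N\rangle=\Big(\sum_{j\in S_\sigma}\lambda_j^n\Big)|S_1,\dots,S_N\rangle.\tag{3}$$

*Every operator commuting with the $I_{\sigma,n}$, $n<L$, is a polynomial in them, and $H$ is spin degenerate. For $f=\sin q$ or $q$, the $I_{\sigma,n}$ are Hermitian.*

**(B)** *For chiral $t$ and almost every $p$, every operator commuting with $H$ is a polynomial in the $I_{\sigma,n}$ and the $U(N)$ generators.*

**(C)** *Let $N\ge2$, and let the graph of nonzero $t_{xy}$ be connected. The following are equivalent.*

*(i) For every $p$ and for $m=2,3$ with $m\le L$, the two-component model has the same lowest energy at total spin $m/2$ as at total spin $m/2-1$.*

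*(ii) $H$ is spin degenerate for every $p$.*

*(iii) Either $t$ is chiral, or its graph is an open chain.*

To prove (A), we first bring the hopping (2) to a convenient form. Put $r_x=e^{-iq_x}$, $1$, $e^{-q_x}$ in the three cases, and $v_{xy}=r_xt_{xy}r_y^{-1}$. For $f=\sin$ and $f=\sinh$,

$$v_{xy}=\frac{\gamma z_y}{z_x-z_y},\tag{4}$$

with $(z_x,\gamma)=(e^{2iq_x},2g)$ and $(e^{2q_x},-2ig)$ respectively. For $f=q$ we have $v=t$ and set $\gamma=0$. In all cases, for distinct sites $x,y,u$,

$$v_{xy}+v_{yx}=-\gamma,\qquad v_{xy}v_{yu}=v_{xu}(v_{xy}+v_{yu}+\gamma).\tag{5}$$

The matrix $\tilde h=\mathrm{diag}(p)+v$ is similar to $h$. Let $e=(1,\dots,1)^T$, $Z=\mathrm{diag}(z)$ and $\hat q=\mathrm{diag}(q)$. Then

$$[Z,\tilde h]=\gamma(ee^T-1)Z\quad(\gamma\neq0),\qquad[\hat q,\tilde h]=-ig(ee^T-1)\quad(\gamma=0).\tag{6}$$

These standard rank one relations show that the $\lambda_j$ are distinct:

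- For $f=\sin$, the matrix $\tilde h$ is Hermitian and $\tilde h+\gamma ee^T=Z\tilde hZ^{-1}+\gamma$. Interlacing gives $\lambda_j+\gamma\le\lambda_{j+1}$.
- For $f=\sinh$, a degenerate eigenvalue $\lambda$ would have an eigenvector $\phi$ with $e^TZ\phi=0$. Then $Z\phi$ would have the nonreal eigenvalue $\lambda+\gamma$.
- For $f=q$, a degenerate eigenvalue would have an eigenvector with $e^T\phi=0$. This gives $0=\langle\phi,[\hat q,\tilde h]\phi\rangle=ig\|\phi\|^2$.

We now pass to first quantization. Fix the numbers $m_\sigma$ of electrons of each spin, and let $m=\sum_\sigma m_\sigma$. Divide the labels $1,\dots,L$ into consecutive intervals $B_1,\dots,B_N,B_0$ of lengths $m_1,\dots,m_N,L-m$. The last interval labels the holes.

Let $\mathcal F$ be the $L!$-dimensional space of functions of $(x_1,\dots,x_L)$, where the $x_i$ are the sites in any order. Let $M_{ij}$ exchange $x_i$ and $x_j$, and let $G$ be the group of permutations of the labels within each interval. The physical states form the subspace $\mathcal F_\chi$ of functions that are antisymmetric in each of $B_1,\dots,B_N$ and symmetric in $B_0$. Here $\chi$ denotes the corresponding character of $G$.

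Conjugation by the on-site operator $R=\prod_xr_x^{\,n_x}$ replaces $t$ by $v$. With $V_{ij}=v_{x_ix_j}$, the Hamiltonian becomes

$$\bar H=RHR^{-1}=\sum_{i\le m}\Big(p_{x_i}+\sum_{j>m}V_{ij}M_{ij}\Big).\tag{7}$$

We add the potential to the generalized momenta of Ref. [7]:

$$\Pi_i=p_{x_i}+\sum_{j\ne i}V_{ij}M_{ij},\qquad i=1,\dots,L.\tag{8}$$

This leaves their algebra unchanged:

$$[\Pi_i,\Pi_j]=\gamma(\Pi_j-\Pi_i)M_{ij}.\tag{9}$$

Indeed, the terms of the commutator containing $p$ give $(V_{ij}+V_{ji})(p_{x_i}-p_{x_j})M_{ij}$. The other terms involving only $i$ and $j$ give $V_{ij}^2-V_{ji}^2$. Both agree with the right side by the first identity in (5). For a third label $k$, the coefficient of $M_{ij}M_{jk}=M_{ik}M_{ij}$ is

$$V_{ij}V_{ik}+V_{ik}V_{jk}-V_{ij}V_{jk}=-\gamma V_{ik},$$

by the second identity, and this also agrees. The inverse cycle is treated by exchanging $i$ and $j$. Terms with four distinct labels commute.

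Let $s_i=M_{i,i+1}$ and $d_i=\Pi_i+\gamma\sum_{j<i}M_{ij}$. By their definition,

$$d_{i+1}=s_id_is_i+\gamma s_i,\qquad[s_i,d_k]=0\quad(k\ne i,i+1).\tag{10}$$

Equation (9) gives $[d_1,d_2]=0$. If $[d_i,d_{i+1}]=0$, then (10) gives $[d_i,d_j]=0$ successively for all $j>i$. Since $d_{i+2}$ then commutes with both $d_i$ and $s_i$, it commutes with $d_{i+1}$. By induction, all the $d_i$ commute. Moreover $V_{ij}+V_{ji}+\gamma=0$, so the exchanges between electrons cancel in their sum:

$$\bar H=d_1+\dots+d_m.\tag{11}$$

We next find the joint spectrum of the $d_i$. Take a $p$ with distinct entries and replace it by $\kappa p$, with $\kappa$ large. The operators $d_i/\kappa$ tend to the multiplication operators $p_{x_i}$, whose joint spectrum is simple. A joint eigenvector $\psi$ of the $d_i$ therefore has eigenvalues $\mu_1,\dots,\mu_L$ separated by distances of order $\kappa$. By (10),

$$\psi'=\Big(s_i-\frac{\gamma}{\mu_{i+1}-\mu_i}\Big)\psi$$

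is a joint eigenvector with $\mu_i$ and $\mu_{i+1}$ interchanged. It is nonzero, because $s_i^2=1$ and the fraction is small. All $L!$ permutations of $(\mu_1,\dots,\mu_L)$ thus occur, and the corresponding vectors span $\mathcal F$.

In particular, the eigenvalues of $d_1$ are the $\mu_j$. But $d_1=\Pi_1$ acts as $\tilde h$ on functions of $x_1$ alone, so the $\mu_j$ are the $L$ distinct numbers $\lambda_j$. For any numbers $b_i$ we obtain

$$\det\Big(E-\sum_ib_id_i\Big)=\prod_{\pi}\Big(E-\sum_ib_i\lambda_{\pi(i)}\Big),\tag{12}$$

where $\pi$ runs over all permutations.

The right side of (12) is symmetric in the $\lambda_j$, so both sides are polynomials in $p$. An identity valid for all large $\kappa$ is therefore valid at $\kappa=1$, and by continuity for every $p$. Since the $\lambda_j$ are always distinct, the roots of (12) are simple for generic $b$. Hence, for every real $p$, the commuting $d_i$ have a joint eigenbasis. Comparing the linear factors of (12) gives $d_i\psi_\pi=\lambda_{\pi(i)}\psi_\pi$. The projector on $\psi_\pi$ is

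$$\prod_{i=1}^L\ \prod_{j\ne\pi(i)}\frac{d_i-\lambda_j}{\lambda_{\pi(i)}-\lambda_j},\tag{13}$$

which is real analytic in $p$ on all of $\mathbb R^L$.

The constants of motion are

$$I_{\sigma,n}=R^{-1}\Big(\sum_{i\in B_\sigma}d_i^{\,n}\Big)R.\tag{14}$$

By (10), $s_i$ commutes with $d_i+d_{i+1}$ and with $d_id_{i+1}$. The sums in (14) therefore commute with $G$ and act on $\mathcal F_\chi$. Their joint eigenspaces in $\mathcal F$ are the $G$-invariant spaces

$$W(S_1,\dots,S_N)=\mathrm{span}\{\psi_\pi:\ \pi(B_\sigma)=S_\sigma\ \text{for all }\sigma\}.$$

The multiplicity of $\chi$ in such a space is the trace of a projector that is continuous in $p$, so it does not depend on $p$. Take $p=\kappa(1,2,\dots,L)$ with $\kappa\to\infty$. Then (13) tends to the projector on the configuration $x_i=\pi(i)$. Thus $W$ tends to the span of the configurations in which the labels $B_\sigma$ occupy the sites $S_\sigma$. The group $G$ permutes these configurations freely and transitively, so $\chi$ occurs exactly once. This proves (3).

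To check the number of sites, note that each monomial in the expansion of $d_i^n$ involves $i$ and at most $n$ other labels. Collect the monomials in (14) according to the set $Y$ of labels they involve. Each collected term acts only on the coordinates labelled by $Y$. Because the $B_\sigma$ are intervals, its form depends only on how many elements of $Y$ lie in each of them. On $\mathcal F_\chi$, the sum over $Y$ is then the usual first quantized form of an operator on at most $n+1$ particles, holes included. This operator does not depend on the $m_\sigma$, and each of its terms acts only on the sites those particles occupy.

For example, $I_{\sigma,0}$ counts the electrons of spin $\sigma$. With $K_x^{\sigma\tau}=c^\dagger_{x\sigma}c_{x\tau}$, the next member is

$$I_{\sigma,1}=P_G\Big[\sum_{x,y}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}-\sum_{\tau>\sigma}C_{\sigma\tau}+\sum_{\tau<\sigma}C_{\tau\sigma}\Big]P_G,\qquad C_{\sigma\tau}=\sum_{x\ne y}v_{xy}K_x^{\sigma\tau}K_y^{\tau\sigma}.$$

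For $f=\sin q$ or $q$, the operator $R$ is unitary, $v$ is Hermitian and $\gamma$ is real. The $d_i$ and the $I_{\sigma,n}$ are then Hermitian.

Let $\tilde n_{j\sigma}$ be the projector on the basis states with $j\in S_\sigma$. Equation (3) reads $I_{\sigma,n}=\sum_j\lambda_j^n\tilde n_{j\sigma}$. The Vandermonde matrix is invertible, so each $\tilde n_{j\sigma}$ is a linear combination of the $I_{\sigma,n}$ with $n<L$. These $NL$ operators therefore have simple joint spectrum. Any operator commuting with them is diagonal, and hence a polynomial in them. By (11),

$$H=\sum_{j,\sigma}\lambda_j\tilde n_{j\sigma},\qquad \mathrm{tr}\,e^{-\beta(H-\sum_\sigma\mu_\sigma I_{\sigma,0})}=\prod_{j=1}^L\Big(1+\sum_\sigma e^{-\beta(\lambda_j-\mu_\sigma)}\Big),\tag{15}$$

where the $\mu_\sigma$ are now chemical potentials. The states with a given union $S=\bigcup_\sigma S_\sigma$ have the weights of $(\mathbb C^N)^{\otimes|S|}$. Each eigenspace of $H$ is a $U(N)$ representation, and is determined by its weights. Thus $H$ is spin degenerate, and (A) is proved.

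On the regular ring with $p=0$, a Fourier transform gives $\lambda_j=\gamma\,[\,j-(L+1)/2\,]$. Equation (15) then gives the spectrum with all multiplicities, for every $N$. The charges $A_n$ of Ref. [7] commute with $U(N)$, so they cannot separate the members of a multiplet. The family (14) separates all states and cannot be enlarged.

We turn to (B). Let $P_S$ be the projector on the basis states with union $S$. The $2^L$ functions $E_S(p)$ are real analytic, and they are all different at $p=\kappa(2,4,\dots,2^L)$ for large $\kappa$. They are therefore different for almost every $p$. For such $p$, the $P_S$ are the spectral projectors of $H$, and the operators commuting with $H$ are those that preserve each $P_S$.

Consider two basis states that differ only in the spin of one level, changed from $\tau$ to $\sigma$. The product of $\sum_xK_x^{\sigma\tau}$ with their two projectors, one on each side, is analytic in $p$. At $p=\kappa(1,\dots,L)$ with $\kappa\to\infty$, it tends to a nonzero matrix element between two site configurations. It is thus nonzero for almost every $p$. Such steps connect all basis states with the same $S$. Their products, together with the projectors, give every matrix unit within $P_S$. This proves (B).

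The solution also determines the long time behavior of the charge. Let $\phi_j$ be the normalized eigenvectors of $h$. Differentiating $HP_S=E_SP_S$ with respect to $p_x$ and multiplying by $P_S$ gives

$$P_S\,n_xP_S=\sum_{j\in S}|\phi_j(x)|^2\,P_S.$$

For almost every $p$, the time average of $n_x$ is therefore $\sum_{j,\sigma}|\phi_j(x)|^2\tilde n_{j\sigma}$. In the Gibbs state at chemical potential $\mu$, the levels are occupied independently with probabilities $\nu_j=N/(N+e^{\beta(\lambda_j-\mu)})$. Hence

$$\lim_{T\to\infty}\frac1T\int_0^T\!\big[\langle n_x(s)n_y\rangle-\langle n_x\rangle\langle n_y\rangle\big]ds=\sum_j\nu_j(1-\nu_j)|\phi_j(x)|^2|\phi_j(y)|^2.\tag{16}$$

The memory of a density fluctuation in the interacting system is thus fixed by the localization of the one-particle states.

We now prove (C). The implication (iii)$\Rightarrow$(ii) follows from (A) and, for the open chain, from conservation of the order of the spins. The implication (ii)$\Rightarrow$(i) is immediate. We assume (i) and derive (iii).

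The spatial wavefunctions of two electrons are functions of ordered pairs of distinct sites. If $M$ exchanges the two coordinates, singlets have $M=1$ and triplets have $M=-1$. By rescaling $p$, condition (i) also holds for $\epsilon t$ with any $\epsilon>0$.

When the pair sums $p_x+p_y$ are distinct, each of the two sectors has one eigenvalue analytic in $\epsilon$ and starting at a given sum $p_x+p_y$. Its Taylor coefficients are rational functions of $p$. On the open set where this sum is the smallest, the singlet and triplet series agree by (i). They therefore agree as rational functions. This holds for every pair, so the two sectors have the same characteristic polynomial for generic $p$ and small $\epsilon$. Being polynomials in $p$ and $\epsilon$, they are identical.

Now set $p=0$ on a subset $X$ of the sites, and let $p\to+\infty$ elsewhere. The bounded eigenvalues converge to those of the two-particle hopping operator $H_X$ restricted to $X$. Consequently

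$$T_n(X):=\mathrm{tr}\,(MH_X^n)=0\qquad\text{for all }n\text{ and }X.\tag{17}$$

The trace sums the amplitudes of all histories of $n$ hops that exchange two hard core particles. The two trajectories join into a closed walk of length $n$, and the amplitude is the product of the $t_{xy}$ along it. No exchange is possible if the bonds used form an open chain. So only triangles contribute to $T_3$ and only four-cycles to $T_4$. By symmetry, every directed cycle of a given length is counted the same positive number of times. For any three or four sites we obtain

$$\mathrm{Re}\,(t_{12}t_{23}t_{31})=0,\tag{18}$$

$$\mathrm{Re}\,(t_{12}t_{23}t_{34}t_{41}+t_{12}t_{24}t_{43}t_{31}+t_{13}t_{32}t_{24}t_{41})=0.\tag{19}$$

These conditions, together with $T_6=0$, restrict the graph. Suppose that site 1 has neighbors $2,3,4$, and consider the bonds among those three.

- *No bond.* Every closed walk has a positive amplitude, namely a product of factors $|t_{1x}|^2$. The history $(2,3)\to(1,3)\to(4,3)\to(4,1)\to(4,2)\to(1,2)\to(3,2)$ is an exchange. Hence $T_6>0$.
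- *One bond, say $23$.* The histories within the triangle sum to $T_6(\{1,2,3\})=0$. Any other closed walk of length six has at most four steps on the triangle, and their number is even. It cannot wind around the triangle, so its amplitude is positive. The exchange above still occurs, and again $T_6>0$.
- *Two bonds, say $23$ and $24$.* The only four-cycle has amplitude $(t_{13}t_{32}t_{21})(t_{12}t_{24}t_{41})/|t_{12}|^2$. By (18) this is real and nonzero, contradicting (19).

Thus the neighbors of any site of degree at least three are mutually adjacent. They then have degree at least three themselves, and connectedness makes the graph complete. If there is no such site, the graph is an open chain or a ring.

To exclude a ring with $L\ge4$, put $A=t_{12}t_{23}\cdots t_{L1}\neq0$. A hop across the last bond shifts the sequence of spins cyclically. On an eigenspace of this shift with eigenvalue $\omega$, the electrons are therefore spinless fermions with $A$ replaced by $\omega A$. Their one-particle characteristic polynomial is $\Delta_0(E)-2\eta$, where $\eta=\mathrm{Re}(\omega A)$ and $\Delta_0$ does not depend on $\omega$.

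Choose widely separated $p_x$, so that its roots $\lambda_j(\eta)$ are simple for $|\eta|\le|A|$. For $m<L$, the ground state energy $\mathcal E_m=\lambda_1+\dots+\lambda_m$ satisfies

$$\frac{d\mathcal E_m}{d\eta}=2\sum_{j\le m}\ \prod_{k\ne j}\frac1{\lambda_j-\lambda_k}.$$

Up to a nonzero constant, this is the divided difference at $\lambda_1,\dots,\lambda_m$ of $\prod_{k>m}(\lambda_k-E)^{-1}$. All derivatives of that function are positive for $E<\lambda_{m+1}$, so $\mathcal E_m$ is strictly monotonic in $\eta$.

For $m=2$, triplets have $\omega=1$ and singlets have $\omega=-1$. Condition (i) then forces $\mathrm{Re}\,A=0$. For $m=3$, spin $3/2$ has $\omega=1$ and hence $\eta=0$. Spin $1/2$ has $\omega=e^{\pm2\pi i/3}$, giving both values $\eta=\pm\sqrt3|A|/2$. One of these has lower energy than $\eta=0$, which contradicts (i).

It remains to treat the complete graph with $L\ge3$. Choose a gauge in which all $t_{1x}$ are imaginary. By (18), all $t_{xy}$ are then imaginary. Write $t_{xy}=-i/D_{xy}$, with $D$ real and antisymmetric. Clearing denominators in (19) gives the Plücker relation

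$$D_{12}D_{34}-D_{13}D_{24}+D_{14}D_{23}=0$$

for any four sites. Hence $D_{xy}=\det(u_x,u_y)$, where $u_x=(D_{1x}/D_{12},\,D_{2x})\in\mathbb R^2$. After a rotation we may write $u_x=(\xi_x,1)/a_x$, with distinct $\xi_x$. Then

$$t_{xy}=\frac{-i\,a_xa_y}{\xi_x-\xi_y},\qquad w_x:=a_x^2>0.\tag{20}$$

The matrix (20) is chiral whenever $w_x=w(\xi_x)$ for a real polynomial $w$ of degree at most two. Indeed, the quadratic form $u_2^2\,w(u_1/u_2)$ then equals one on every $u_x$. A linear change of coordinates brings it to $u_1^2+u_2^2$, $u_2^2$ or $u_2^2-u_1^2$. Correspondingly,

$$u_x=\pm(\sin q_x,\cos q_x),\qquad\pm(q_x,1),\qquad\pm(\sinh q_x,\cosh q_x).$$

This gives (2), after a gauge change and possibly $q\to-q$. In particular, (20) is always chiral on three sites.

On four sites, regard $T_6$ as a polynomial in the $w_x$ at fixed $\xi$. Each visit of a closed walk to the site $x$ contributes a factor $w_x$. By (A), the histories confined to any three sites sum to zero. The remaining ones give $T_6=w_1w_2w_3w_4\,Q(w)$, with $Q$ a quadratic form. Define

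$$\ell(w)=\sum_{x=1}^4\ell_xw_x,\qquad\ell_x=\prod_{y\ne x}(\xi_x-\xi_y)^{-1}.$$

The equation $\ell(w)=0$ says that the $w_x$ are values of a polynomial of degree at most two. By (A), $Q$ vanishes on the open part of this hyperplane where all $w_x>0$. Thus $Q=\ell\,\ell'$ for some linear form $\ell'$.

The coefficient of $w_x^2$ in $Q$ comes from closed walks of length six that visit $x$ three times and each other site once. Such a walk alternates between $x$ and the other sites, so it has amplitude $\prod_{y\ne x}|t_{xy}|^2$. The number $k$ of exchange histories of this kind is positive and independent of $x$. The coefficient is therefore $k\ell_x^2$, which forces $\ell'=k\ell$. We obtain

$$T_6=k\,w_1w_2w_3w_4\Big[\sum_{x=1}^4\frac{w_x}{\prod_{y\ne x}(\xi_x-\xi_y)}\Big]^2.\tag{21}$$

By (17), the bracket vanishes for every four sites. All the $w_x$ thus lie on the polynomial of degree at most two that interpolates $w_1,w_2,w_3$. Hence $t$ is chiral, and (C) is proved.

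The proof of (A) applies to any character $\chi$ of $G$. In particular, hard core bosons with chiral hopping have the free fermion spectrum in every potential. The two-particle part of the converse shows that the only other connected lattices with this property are open chains and rings with $\mathrm{Re}\,A=0$.

We finally consider the Kondo lattice with spin $1/2$ impurities,

$$H_K=\sum_{x,y,\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}+J\sum_xc^\dagger_{x\alpha}\frac{\vec\sigma_{\alpha\beta}}2c_{x\beta}\cdot\vec S_f(x),\tag{22}$$

with $N_e\le L$ electrons, chiral $t$ and arbitrary $p$. We use the strong coupling mapping of Refs. [7,14]. As $J\to+\infty$, each site carries either an electron–impurity singlet or an unpaired impurity spin. Let $P$ project on these states.

The operators $F^\dagger_{x\downarrow}=\sqrt2\,Pc_{x\uparrow}P$ and $F^\dagger_{x\uparrow}=-\sqrt2\,Pc_{x\downarrow}P$ turn a singlet into an unpaired spin. They are the creation operators of hard core fermions, with the singlets as vacuum. Dropping the constant $-3JN_e/4$,

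$$PH_KP=\sum_xp_x-\sum_{x,y,\sigma}\Big(p_x\delta_{xy}+\tfrac12t_{yx}\Big)F^\dagger_{x\sigma}F_{y\sigma}.\tag{23}$$

The hopping matrix $-t^T/2$ is again chiral, so (A) and (B) apply. Let $\lambda'_j$ be the eigenvalues of $\mathrm{diag}(p)+t/2$, whose sum is $\sum_xp_x$. The full spectrum of (23) is

$$E=\sum_{j\in S}\lambda'_j,\qquad|S|=N_e,\tag{24}$$

and each set $S$ carries all $2^{L-N_e}$ states of the unpaired spins.

To summarize, the chiral Hubbard model at $U=\infty$ has a complete set of commuting constants of motion, with explicit eigenvalues, for all site positions and potentials. The same holds for the chiral Kondo lattice at $J=+\infty$. Apart from the open chain, the chiral models are the only connected lattices on which the energy is independent of the spins in every potential. The arguments rely on infinite coupling, and they do not decide the questions about finite $U$ and finite $J$ raised in Ref. [7].
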